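\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\At}{\tilde A}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Markov Chain Monte Carlo for Signal Detection in MIMO Systems: Deep Local Minima and the Scaling of the Mixing Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the mixing time of the Markov Chain Monte Carlo (MCMC) detector scales with the dimension of an $N\times N$ Gaussian MIMO system with binary inputs. Hassibi, Hansen, Dimakis, Alshamary and Xu optimized the temperature $\alpha$ of this detector, asked whether it mixes in polynomial time, and conjectured that its cost function has a local minimum with high probability. We prove that there are exponentially many local minima, each behind a barrier of height proportional to $N$. As a result, the mixing time is $\exp(\Theta(N\,\SNR/\alpha^2))$ whenever $\SNR$ and $\SNR/\alpha^2$ exceed absolute constants. At the optimized temperature it is $N^{\Theta(N)}$. No other temperature gives both polynomial mixing and an inverse-polynomial stationary probability of the transmitted vector. A good initialization removes the difficulty. For every $\SNR\ge 2\ln N$, the optimized chain started from the rounded linear MMSE estimate is close to its stationary distribution after $O(N\ln N)$ steps.
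\end{abstract}

\section{Introduction}
Maximum Likelihood (ML) detection in a Multiple-Input Multiple-Output (MIMO) system is an integer least-squares problem. Sphere decoding solves it exactly, but its expected cost at a fixed signal-to-noise ratio (SNR) is exponential in the dimension $N$ \cite{JO}. MCMC detectors are a popular alternative \cite{FZS}. They resample one symbol at a time and keep the best vector seen.

Such a detector is guaranteed to be efficient if the transmitted vector has stationary probability $1/\mathrm{poly}(N)$ and the chain mixes in $\mathrm{poly}(N)$ steps. Hassibi, Hansen, Dimakis, Alshamary and Xu \cite{HHDAX} derived a temperature that meets the first requirement for square Gaussian channels with $\SNR>2\ln N$. On the second, they showed that a fixed instance with a local minimum has mixing time $e^{\Omega(1/\alpha^2)}$ as the temperature $\alpha$ tends to zero \cite[Theorem VII.4]{HHDAX}; see also \cite{XDH}. The constant in that bound depends on the instance. They left the dependence on $N$ open, and they conjectured that a local minimum exists with high probability for large $N$.

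Papailiopoulos \cite{Pap} recently proved that the rounded linear minimum mean square error (LMMSE) estimate, followed by steepest single-bit descent, recovers the transmitted vector for every $\SNR\ge2\ln N$. Detection is therefore possible in polynomial time in this regime, but this does not decide how fast the MCMC detector mixes. Hatchett and Inoue \cite{HI} counted local minima in a related CDMA model by annealed and replica calculations, which do not prove that the minima exist. For the zero-field Sherrington--Kirkpatrick model, Sellke \cite{Sel} proved exponentially slow mixing at low temperature. He used local optima at which every flip has a cost bounded away from zero, whose existence is due to \cite{MSS,DGZ}. That model has independent couplings and no transmitted signal.

This paper makes three contributions. Firstly, we prove the conjecture on local minima in a strong form: with probability $1-e^{-\Omega(N)}$ there are at least $e^{N/100}$ of them, each behind a barrier of height $\Omega(N)$. Secondly, we obtain matching upper and lower bounds
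\[
\tmix=\exp\big(\Theta(N\,\SNR/\alpha^2)\big)
\]
once $\SNR$ and $\SNR/\alpha^2$ exceed absolute constants. This answers the mixing question of \cite{HHDAX} in the negative. We also show that the two requirements above are incompatible at every SNR and every temperature. Thirdly, we prove that the optimized chain reaches stationarity in $O(N\ln N)$ steps from any vector with a small enough fraction of errors. This is a positive-temperature counterpart of \cite{Pap}, from which we take the LMMSE initialization.

The main difficulty is to construct the local minima. We use approximate message passing to find a fractional point with a controlled gradient, and then round it by a second moment argument. Second moments conditioned on such iterates were used by Bolthausen \cite{Bol} and by Ding and Sun \cite{DS}. Boosting a weak second moment bound by concentration goes back to Frieze \cite{Fri}. The step from a stable vector to a bottleneck follows \cite{Sel}.

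We do not determine whether a \emph{typical} random start succeeds at the optimized temperature. Our lower bounds there concern the worst start and the expected time from a random start. The results are also asymptotic, with constants that we have not optimized, so they do not conflict with the simulations in \cite{HHDAX}.

Sections \ref{sec:model} and \ref{sec:mcmc} define the channel and the detector. Section \ref{sec:minima} constructs the local minima, and Section \ref{sec:mix} gives the main theorem. Section \ref{sec:temp} treats the remaining temperatures, and Section \ref{sec:warm} treats warm starts. The lemmas are proved in the Appendix.

\section{System Model}\label{sec:model}
Write $\rho=\SNR$. The received signal is
\[
y=\sqrt{\rho}\,Ax+\upsilon,\qquad A=H/\sqrt N,
\]
where $x\in\{\pm1\}^N$, and $H\in\mathbb R^{N\times N}$ and $\upsilon\in\mathbb R^N$ have independent $\mathcal N(0,1)$ entries. By symmetry we take $x=-\one$. We identify a candidate $-\one+2z$ with its error pattern $z\in\{0,1\}^N$, so the transmitted vector is $z=0$. We write $|z|$ for the number of nonzero entries of a vector and $\|\cdot\|$ for the Euclidean or operator norm.

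Let $G=A^TA$ and $w=A^T\upsilon/\sqrt\rho$. The ML detector minimizes
\begin{equation}\label{eq:energy}
\En(z)=\frac{\|y-\sqrt\rho A(-\one+2z)\|^2-\|\upsilon\|^2}{2\rho}=2z^TGz-2w^Tz .
\end{equation}
As in \cite{HHDAX}, a \emph{local minimum} is a vector that is not a global minimizer and has strictly smaller cost than its $N$ neighbors.

Conditioning on $\upsilon$ shows that
\begin{equation}\label{eq:w}
w=\frac{\|\upsilon\|}{\sqrt{\rho N}}\,g,\qquad g=\frac{H^T\upsilon}{\|\upsilon\|}\sim\mathcal N(0,I).
\end{equation}
By standard Gaussian bounds \cite{DSz}, with probability $1-e^{-\Omega(N)}$,
\begin{equation}\label{eq:basic}
\|A\|\le3,\qquad \tfrac12\sqrt N\le\|\upsilon\|\le2\sqrt N,\qquad \|w\|\le6\sqrt{N/\rho}.
\end{equation}
Throughout, $N$ is sufficiently large and $c,C$ are positive absolute constants. The standard normal distribution function and density are $\Phi$ and $\phi$. The orthogonal projections on a subspace $\Uc$ and on its complement are $P_\Uc$ and $P_\Uc^\perp$.

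\section{MCMC Detector}\label{sec:mcmc}
\subsection{Reversible MCMC detector}
For a temperature $\alpha>0$, put
\[
b=\rho/\alpha^2,\qquad \pi(z)\propto e^{-b\En(z)}.
\]
In each step the detector picks a uniformly random index $i$ and resamples $z_i$ from $\pi$ given the other entries. Let $J$ be $G$ with its diagonal set to zero. Then $z_i$ is set to $1$ with probability
\begin{equation}\label{eq:update}
\frac1{1+e^{bD_i(z)}},\qquad D_i(z)=\Delta_i+4(Jz)_i,\qquad \Delta_i=2G_{ii}-2w_i .
\end{equation}

\subsection{Mixing time and hitting time}
Let $P$ be the transition matrix. The mixing time is
\[
\tmix=\min\{n:\ \max_z\|P^n(z,\cdot)-\pi\|_{TV}\le1/4\}.
\]
Let $T$ be the first time the chain visits the transmitted vector. We write $\E_{\rm unif}T$ for its mean from a uniformly random start, with $H$ and $\upsilon$ held fixed.

\subsection{The optimized temperature}
Fix $\zeta>0$, let $\rho\ge2\ln N$, and put $L=\ln N-\ln\ln N-\ln\zeta$. To obtain a stationary probability of about $N^{-\zeta}$, \cite[Lemma V.1]{HHDAX} prescribes $2b(1-b/\rho)=L$. The optimized temperature $\alpha_+$ is the larger of the two solutions in $\alpha$. It corresponds to
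\begin{equation}\label{eq:bplus}
b_+=\frac{\rho}{\alpha_+^2}=\frac{L}{1+\sqrt{1-2L/\rho}}\in[L/2,\,L].
\end{equation}

\section{Presence of Local Minima}\label{sec:minima}
Set $\gamma=10^{-3}$.

\begin{theorem}\label{thm:wells}
There are absolute constants $\kappa\in(0,0.01)$ and $\rho_0\ge1$ such that the following holds with probability $1-e^{-\Omega(N)}$. There is a set $\Zc\subset\{0,1\}^N$ of at least $2e^{N/100}$ vectors, with $|z|\ge0.26N$ and pairwise Hamming distances greater than $2\kappa N$, such that for all $\rho\ge\rho_0$ and $z\in\Zc$,
\begin{equation}\label{eq:barrier}
\En(z')\ge\En(z)+\gamma\kappa N/2\qquad\text{whenever }\ \kappa N/2\le|z'-z|\le\kappa N .
\end{equation}
In particular, for each $\rho\ge\rho_0$, with probability $1-e^{-\Omega(N)}$ there are at least $e^{N/100}$ local minima, each with at least $N/4$ errors.
\end{theorem}

Call $z\in\{0,1\}^N$ \emph{$\eps$-stable} if $|z|\ge0.26N$ and there is $f\in\mathbb R^N$ with
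\begin{equation}\label{eq:stable}
\|Gz-f\|\le\eps\sqrt N,\qquad (2z_i-1)f_i\le\tfrac12-\gamma\quad\text{for all }i.
\end{equation}
This is a robust form of the noiseless condition for a local minimum. We look for stable vectors of the form $z=m+v$, where $m\in[0,1]^N$ is a fractional point and $v$ is a rounding error.

The entries of $m$ will be distributed like
\[
M=\eta(Z),\qquad \eta(u)=\min\{1,\max\{0,(1+u)/4\}\},\qquad Z\sim\mathcal N(0,1).
\]
The associated constants, rounded to the digits shown, are
\begin{align*}
\E M&=\tfrac14\big(\Phi(1)+\phi(1)-\phi(3)+3\Phi(-3)\big)=0.27073,\\
\tau^2:=\E M^2&=\tfrac1{16}\big(2\Phi(1)+\phi(1)-5\phi(3)+14\Phi(-3)\big)=0.12009,\\
V:=\E M(1-M)&=0.15065,\qquad \chi:=\frac{\Phi(3)-\Phi(-1)}{4\tau}=0.60599 .
\end{align*}
Set $t=0.3$. For $\mu\in[0,1]$ define
\[
F(\mu)=(1-\chi)\big(\mu-\tau(4\mu-1)\big),\qquad a_1(\mu)=0.29+2.12\mu,\qquad a_0(\mu)=2.98-2.12\mu .
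\]
Numerically, $F(\mu)=0.13654-0.15214\mu$ and $\sqrt{tV}=0.21259$. For all $\mu\in[0,1]$,
\begin{equation}\label{eq:margin}
\begin{aligned}
F(\mu)+t(1-\mu)+\sqrt{tV}\,a_1(\mu)&\le\tfrac12-\gamma,\\
F(\mu)-t\mu-\sqrt{tV}\,a_0(\mu)&\ge-\tfrac12+\gamma .
\end{aligned}
\end{equation}
Indeed, the left sides are affine in $\mu$. Their endpoint values are $0.4982$ and $0.4967$ in the first line, and $-0.4970$ and $-0.4984$ in the second.

The first lemma finds $m$ while revealing only a part of $A$ of bounded rank.

\begin{lemma}[Fractional point]\label{lem:center}
Fix $\eps>0$. On an extended probability space there are a $\sigma$-field $\Fc$, vectors $m\in[0,1]^N$ and $\bar f\in\mathbb R^N$, and a decomposition
\[
A=B+P_\Uc^\perp\At P_\Vc^\perp
\]
with the following properties.
\begin{enumerate}
\item[(i)] The objects $m,Gm,\bar f,B,\Uc,\Vc$ are $\Fc$-measurable. The matrix $\At$ has the law of $A$ and is independent of $\Fc$. The rank of $B$ and the dimensions of $\Uc,\Vc$ are bounded in terms of $\eps$.
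\item[(ii)] We have $\bar f_i\le F(m_i)$ if $m_i>0$, and $\bar f_i\ge F(m_i)$ if $m_i<1$.
\item[(iii)] The empirical law of the entries of $m$ converges in probability to the law of $M$. With probability tending to one, $\|B\|\le6$ and $\|Gm-\bar f\|\le\eps\sqrt N$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{app:center}.
\end{proof}

The second lemma rounds $m$ using the remaining randomness.

\begin{lemma}[Rounding]\label{lem:round}
Let $m\in[0,1]^N$ be a deterministic sequence of vectors whose empirical laws converge to the law of $M$. Let $\Wc\subset\mathbb R^N$ be deterministic subspaces of bounded dimension, let $\At$ have the law of $A$, and fix $\eps>0$. With probability at least $e^{-o(N)}$, we have $\|\At\|\le3$ and there are at least $e^{0.018N}$ vectors $z\in\{0,1\}^N$ such that, with $v=z-m$:
\begin{enumerate}
\item[(i)] $|z|\ge0.26N$, and $z_i=m_i$ whenever $m_i\in\{0,1\}$;
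\item[(ii)] $\|\At^T\At v-tv-\sqrt{tV}\,\xi\|\le\eps\sqrt N$ for some $\xi$ with $|\xi_i|\le a_{z_i}(m_i)$ for all $i$;
\item[(iii)] the projections of $v$, $\At v$ and $\At^T\At v$ on $\Wc$ have norm at most $\eps\sqrt N$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{app:round}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wells}]
\emph{Stable vectors.} Fix $\eps\in(0,1)$ and apply Lemma \ref{lem:center}. There is an event in $\Fc$ of probability $1-o(1)$ on which the two norm bounds hold and the empirical law of $m$ is within $o(1)$ of its limit. On this event, condition on $\Fc$ and apply Lemma \ref{lem:round}, with $\Wc$ spanned by $\Uc$, $\Vc$ and the row and column spaces of $B$. The bound $e^{-o(N)}$ is uniform on the event, because that lemma holds for every admissible sequence.

For each $z$ it provides, property (iii) of Lemma \ref{lem:round} shows that both
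\begin{align*}
(A-\At)v&=Bv-P_\Uc\At v-P_\Uc^\perp\At P_\Vc v,\\
(A-\At)^T\At v&=B^T\At v-P_\Vc\At^T\At v-P_\Vc^\perp\At^TP_\Uc\At v
\end{align*}
have norm at most $10\eps\sqrt N$. Since $\|A\|\le\|B\|+\|\At\|\le9$, we get $\|Gv-\At^T\At v\|\le100\eps\sqrt N$. Hence $Gz=Gm+Gv$ is within $102\eps\sqrt N$ of
\[
f=\bar f+tv+\sqrt{tV}\,\xi .
\]
If $z_i=1$, then $m_i>0$ and $\bar f_i\le F(m_i)$, so $f_i\le\frac12-\gamma$ by \eqref{eq:margin}. If $z_i=0$, then $m_i<1$ and similarly $f_i\ge-\frac12+\gamma$. Thus $z$ is $102\eps$-stable.

\emph{Concentration.} Let $\mathcal H$ be the set of matrices $H$ with $\|A\|\le9$ and at least $e^{0.018N}$ vectors that are $102\eps$-stable. We have shown that $\Prob(\mathcal H)\ge e^{-o(N)}$. Gaussian concentration \cite{Mau} gives, for the Frobenius distance,
\[
\Prob(\mathcal H)\,\Prob\big(\mathrm{dist}(H,\mathcal H)\ge\eps\sqrt N\big)\le e^{-\eps^2N/4}.
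\]
Moving a matrix of $\mathcal H$ by at most $\eps\sqrt N$ changes $G$ by at most $19\eps$ in operator norm. So, with probability $1-e^{-\Omega(N)}$, at least $e^{0.018N}$ vectors are $121\eps$-stable.

\emph{Barriers.} Choose $\kappa<0.01$ small enough for two properties. First, a Hamming ball of radius $2\kappa N$ has at most $e^{0.007N}$ points. Second, with probability $1-e^{-\Omega(N)}$, we have $\|Ad\|^2\ge(1-\gamma)|d|$ for all $d\in\{0,\pm1\}^N$ with $|d|\le\kappa N$. The second property follows from the chi-square lower tail and a union bound.

Let $z$ be $121\eps$-stable, and let $d=z'-z$ with $k=|d|\in[\kappa N/2,\kappa N]$. On the support of $d$ we have $d_i=1-2z_i$, so $d^Tf\ge-(\frac12-\gamma)k$. By \eqref{eq:energy} and \eqref{eq:basic},
\[
\En(z')-\En(z)=2\|Ad\|^2+4d^TGz-2w^Td\ \ge\ 2\gamma k-\Big(484\eps+\frac{12}{\sqrt\rho}\Big)\sqrt{Nk}.
\]
Choose $\eps$ and $\rho_0$ so that $484\eps+12/\sqrt{\rho_0}\le\gamma\sqrt{\kappa/2}$. The right side is then at least $\gamma k$, which gives \eqref{eq:barrier}. A greedy selection among the stable vectors yields a set $\Zc$ with the required separation and $|\Zc|\ge e^{0.011N}$.

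Finally, the balls of radius $\kappa N$ around the points of $\Zc$ are disjoint. By \eqref{eq:barrier}, the minimizer of $\En$ over each ball has all its neighbors in that ball. For a fixed $\rho$ there are almost surely no ties, so all but at most one of these minimizers are local minima.
\end{proof}

\section{Mixing Time with Local Minima}\label{sec:mix}
We can now prove the main result.

\begin{theorem}\label{thm:main}
There are absolute constants $\rho_0,b_0,c,C>0$ such that, with probability $1-e^{-\Omega(N)}$ over $H$ and $\upsilon$, the following holds simultaneously for all $\SNR\ge\rho_0$ and all $\alpha$ with $\SNR/\alpha^2\ge b_0$:
\[
\exp\Big(cN\frac{\SNR}{\alpha^2}\Big)\le\tmix\le\exp\Big(CN\frac{\SNR}{\alpha^2}\Big).
\]
The same bounds hold for $\E_{\rm unif}T$. In particular, if $\SNR\ge2\ln N$ and $\alpha=\alpha_+$, then both $\tmix$ and $\E_{\rm unif}T$ are $N^{\Theta(N)}$.
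\end{theorem}

\textbf{Remarks}: At the optimized temperature, the expected time from a random start therefore exceeds the $2^N$ evaluations of exhaustive search. The lower bounds use only that each step preserves $\pi$ and changes at most $\kappa N/2$ symbols. They also hold for Metropolis updates, for block updates of that size, and for the sequential detector of \cite{HHDAX}.

\begin{proof}
Assume \eqref{eq:basic} and the event of Theorem \ref{thm:wells}. Start the chain at $z\in\Zc$. To leave the ball of radius $\kappa N$ around $z$, it must visit a vector $z'$ as in \eqref{eq:barrier}. Since $\pi$ is stationary, for every $n$,
\[
P^n(z,z')\le\frac{\pi(z')}{\pi(z)}\le e^{-b\gamma\kappa N/2}.
\]
If $b_0$ is large enough, the probability of leaving the ball within $n$ steps is thus at most
\[
n\,2^Ne^{-b\gamma\kappa N/2}\le n\,e^{-b\gamma\kappa N/4}.
\]
This is at most $1/5$ for $n\le n_0:=\lfloor e^{b\gamma\kappa N/4}/5\rfloor$. One of the disjoint balls has stationary mass at most $1/2$, so $\tmix>n_0$. No ball contains $0$, and a uniform start equals $z$ with probability $2^{-N}$. Hence $\E_{\rm unif}T\ge\frac45\,2^{-N}n_0\ge e^{cbN}$, after increasing $b_0$ if necessary.

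For the upper bounds, \eqref{eq:basic} gives $|\En(z)|\le30N$ for all $z$, so $\pi_{\min}\ge2^{-N}e^{-60bN}$. For neighbors $z,z'$,
\[
\pi(z)P(z,z')=\frac1N\,\frac{\pi(z)\pi(z')}{\pi(z)+\pi(z')}\ge\frac{\pi_{\min}}{2N}.
\]
The bottleneck ratio is therefore at least $\pi_{\min}/N$. By Cheeger's inequality the spectral gap is at least $\pi_{\min}^2/(2N^2)$. The matrix $P$ is an average of orthogonal projections in $L^2(\pi)$, so its eigenvalues are nonnegative. The standard spectral bound \cite{LP} gives
\[
\tmix\le\big\lceil2N^2\pi_{\min}^{-2}\ln(4/\pi_{\min})\big\rceil\le e^{CbN}.
\]
Every state is joined to $0$ by a path of at most $N$ edges, each of resistance at most $2N/\pi_{\min}$. The commute time identity \cite{LP} gives $\E_{\rm unif}T\le2N^2/\pi_{\min}\le e^{CbN}$. The last claim follows from \eqref{eq:bplus}.
\end{proof}

\section{Choice of Temperature $\alpha$}\label{sec:temp}
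A high temperature does restore fast relaxation. Eldan, Koehler and Zeitouni \cite{EKZ} proved that Glauber dynamics has spectral gap at least $(1-\lambda)/N$ when the eigenvalues of the Ising interaction matrix lie in an interval of length $\lambda<1$. Here that matrix is $-bG$, and $\|G\|\to4$. The relaxation time is thus $O(N)$ for $b\le1/5$. Together with Theorem \ref{thm:main}, this places the change from fast to slow relaxation at $\alpha=\Theta(\sqrt{\SNR})$, with constants independent of $N$. The next theorem shows that such temperatures are too high for finding the transmitted vector.

\begin{theorem}\label{thm:all}
With probability $1-e^{-\Omega(N)}$ over $H$ and $\upsilon$, the following holds simultaneously for all $\SNR>0$ and $\alpha>0$:
\[
\max\{\tmix,\,1/\pi(0)\}\ge e^{cN}\qquad\text{and}\qquad \E_{\rm unif}T\ge e^{cN}.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} we may assume that $b\le b_0$ or $\rho\le\rho_0$. Let $\theta=\Phi(-22\sqrt{\rho_0})/4$. With probability $1-e^{-\Omega(N)}$, \eqref{eq:basic} holds and at least $2\theta N$ indices have $g_i\ge22\sqrt{\rho_0}$. For these indices, \eqref{eq:w} gives $w_i\ge11\sqrt{\rho_0/\rho}$. Put
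\[
\vartheta=\frac{\theta}{1+e^{22b_0}},\qquad \lambda=\min\{\theta/82,\ \vartheta/2\},\qquad K=\lfloor\lambda N\rfloor .
\]
If $|z|\le K$, then $\|Gz\|^2\le81\lambda N$. So at least $\theta N$ of these indices also have $z_i=0$ and $(Gz)_i\le1$. Each of them satisfies $D_i(z)\le22-22\sqrt{\rho_0/\rho}$, and hence $bD_i(z)\le22b_0$ in both cases. From such a $z$, the number of errors increases with probability at least $\vartheta$ and decreases with probability at most $\lambda\le\vartheta/2$.

Balancing the stationary flow between consecutive levels gives $\pi(|z|=k+1)\ge2\pi(|z|=k)$ for $k<K$. Thus $\pi(0)\le2^{-K}$.

The function $2^{-\min\{|z|,K\}}$ has nonpositive drift when $0<|z|<K$. It increases by at most $2^{-K}$ in one step when $|z|\ge K$, and it equals $1$ at time $T$. From a uniform start, optional stopping gives
\[
\Prob(T\le n)\le(3/4)^N+(n+1)2^{-K},
\]
which proves the bound on $\E_{\rm unif}T$.
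\end{proof}

\section{Mixing Time from a Warm Start}\label{sec:warm}
The local minima of Theorem \ref{thm:wells} are far from the transmitted vector. We now show that the optimized detector is efficient if it starts near that vector.

\begin{theorem}\label{thm:warm}
There is an absolute constant $\delta>0$ with the following property. Fix $\zeta,\eps>0$, and let $\SNR\ge2\ln N$ and $0<\alpha\le\alpha_+$. With probability tending to one over $H$ and $\upsilon$, uniformly over all starts $z$ with $|z|\le\delta N$,
\[
\|P^{\lceil5N\ln N\rceil}(z,\cdot)-\pi\|_{TV}=o(1),\qquad \Prob_z\big(T\le N^{1+\zeta+\eps}\big)=1-o(1).
\]
The rounded LMMSE estimate is such a start with probability tending to one.
\end{theorem}

The proof uses four properties of a typical channel.

\begin{lemma}\label{lem:typical}
If $\rho\ge2\ln N$, then with probability tending to one:
\begin{enumerate}
\item[(i)] $\Delta_i\ge1/\ln N$ for all $i$, and $\Delta_i>1$ for all but at most $N^{0.8}$ indices;
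\item[(ii)] $\sum_ie^{-b_+\Delta_i}\le(\zeta+o(1))\ln N$;
\item[(iii)] $\|J_{QQ}\|\le C\sqrt{|Q|\ln(eN/|Q|)/N}$ for every nonempty index set $Q$;
\item[(iv)] $\En(z)\ge|z|/10-o(N)$ uniformly in $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{app:typical}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:warm}]
Assume the four properties. Note that $b\ge b_+$ and $0.48\ln N\le b_+\le\ln N$. Put $k_0=\lceil\ln^2N\rceil$.

\emph{Reducing the number of errors.} Let $k=|z|\in[k_0,2\delta N]$. Set $\theta=1/\ln N$ if $k\le N^{0.9}$, and $\theta=1/2$ otherwise. For small enough $\delta$, property (iii) gives $\|J_{QQ}\|\le\theta/8$ whenever $|Q|\le2k$.

It follows that fewer than $k/4$ indices have $4|(Jz)_i|>\theta$. Otherwise, let $Q$ consist of $\lceil k/4\rceil$ such indices and the support of $z$. Then $\|J_{QQ}\|\sqrt k>(\theta/4)\sqrt{k/4}$, a contradiction.

Let $W(z)=\sum_i(1+e^{bD_i(z)})^{-1}$. By (i) and (ii),
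\[
W(z)\le\begin{cases}
k/4+\sum_ie^{-b_+(\Delta_i-\theta)}\le k/4+3\zeta\ln N,&k\le N^{0.9},\\
k/4+N^{0.8}+Ne^{-b/2},&k>N^{0.9}.
\end{cases}
\]
In both cases $W(z)\le k/3$. The number of errors thus increases with probability at most $k/(3N)$ and decreases with probability at least $2k/(3N)$. Its expected change is $(W(z)-k)/N\le-2k/(3N)$.

Stop the chain when $|z|\le k_0$ or $|z|>2\delta N$. The stopped process $2^{|z|}$ is a supermartingale, so the second exit has probability at most $2^{-\delta N}$. The probability of not stopping within $n$ steps is at most $Ne^{-2n/(3N)}$. Hence, with probability $1-o(1)$, the chain reaches $|z|\le k_0$ within $2N\ln N$ steps.

\emph{Comparison with product chains.} By (iii), if $|z|\le2k_0$, then $4|(Jz)_i|\le N^{-0.4}$ for every $i$. The probability in \eqref{eq:update} then lies between $p_i^-$ and $p_i^+$, where
\[
p_i^\pm=\big(1+e^{b(\Delta_i\mp N^{-0.4})}\big)^{-1}.
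\]
By (i) and (ii), $\sum_ie^{-b(\Delta_i-N^{-0.4})}\le(\zeta+o(1))\ln N$. Therefore
\begin{equation}\label{eq:prod}
\sum_ip_i^+=O(\ln N),\qquad \prod_i(1-p_i^+)\ge N^{-\zeta-o(1)},\qquad \sum_i(p_i^+-p_i^-)=o(1).
\end{equation}
For the last bound, use $p_i^-\ge e^{-2bN^{-0.4}}p_i^+$ if $b\le\ln^3N$, and $p_i^+\le e^{-b/(2\ln N)}$ otherwise.

When the chain first reaches $|z|\le k_0$, start two chains $z^\pm$ at its current state. They set the chosen entry to $1$ with probability $p_i^\pm$, using the same indices and uniform random numbers as the detector. Then $z^-\le z\le z^+$ entrywise until $|z^+|$ first exceeds $2k_0$.

At any given time, $|z^+|$ is stochastically at most $k_0$ plus a sum of independent Bernoulli$(p_i^+)$ variables. By \eqref{eq:prod} and the Chernoff bound, it exceeds $2k_0$ with probability at most $e^{-k_0}$. So the ordering lasts for any fixed polynomial number of steps with probability $1-o(1)$.

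\emph{Mixing.} By time $\lceil5N\ln N\rceil$, with probability $1-o(1)$, every index has been chosen since the comparison began. Given this, $z^+$ has law $\nu=\bigotimes_i\mathrm{Bernoulli}(p_i^+)$, and $z^-=z^+$ with probability $1-o(1)$ by \eqref{eq:prod}. The law of the detector is thus within $o(1)$ of $\nu$, uniformly over the allowed starts. By (iv) and $\En(0)=0$,
\[
\pi(|z|>\delta N)\le2^Ne^{-b(\delta/10-o(1))N}=o(1).
\]
Starting the chain from $\pi$ now shows that $\|\pi-\nu\|_{TV}=o(1)$. This proves the first claim.

\emph{Hitting.} Divide time into windows of $\lceil2N\ln N\rceil$ steps. In each window every index is chosen with probability at least $1/2$. Given the past, $z^+$ therefore ends the window at $0$ with probability at least $N^{-\zeta-o(1)}$. With probability $1-o(1)$ this happens within $N^{\zeta+\eps/2}$ windows, and then $z=0$ too.

\emph{Initialization.} The LMMSE estimate is $\hat x=(G+I/\rho)^{-1}A^Ty/\sqrt\rho$. Its mean square error is the same for all $x\in\{\pm1\}^N$ and equals $\E\,\mathrm{tr}(I+\rho G)^{-1}$. This is $o(N)$, since $\rho\to\infty$ and the square Marchenko--Pastur law has no atom at zero. The number of sign errors is at most $\|\hat x-x\|^2$, so Markov's inequality completes the proof.
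\end{proof}

\section{Appendix}
\subsection{Proving Lemma \ref{lem:center}}\label{app:center}
Let $\varphi(u)=\eta(u/\tau)$, applied entrywise. Its Lipschitz constant is $1/(4\tau)<0.73$. Starting from $m^0=\tau\one$ and $r^0=Am^0$, define
\[
u^{k+1}=m^k-A^Tr^k,\qquad m^{k+1}=\varphi(u^{k+1}),\qquad r^{k+1}=Am^{k+1}+\chi_{k+1}r^k,
\]
where $\chi_k=N^{-1}\sum_i\varphi'(u_i^k)$. After subtracting $\tau\one$ from $m^k$, this is the approximate message passing recursion of Bayati and Montanari, with a square matrix, signal $-\tau\one$ and no noise.

Their state evolution theorem \cite[Theorem 1 and Lemma 1]{BM} gives the following almost sure limits for fixed $j,k\ge0$. The empirical law of $u^{k+1}$ converges, together with its second moment, to the centered normal law of variance $\lim\|m^k\|^2/N$. Moreover,
\[
\lim N^{-1}\langle u^{j+1},u^{k+1}\rangle=\lim N^{-1}\langle m^j,m^k\rangle .
\]
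Since $\E\varphi(\tau Z)^2=\tau^2$, the variance is $\tau^2$ at every step. So, for $k\ge1$, the empirical law of $m^k$ converges to that of $M$, and $\chi_k\to\chi$. The Lipschitz bound and induction give
\[
\lim\frac{\|u^{k+1}-u^k\|}{\sqrt N}=\lim\frac{\|m^k-m^{k-1}\|}{\sqrt N}\le0.73^{k-1}.
\]
The recursion gives $Gm^k=(m^k-u^{k+1})-\chi_k(m^{k-1}-u^k)$. Hence
\[
Gm^k-(1-\chi)(m^k-u^k)=(u^k-u^{k+1})+\chi(m^k-m^{k-1})+(\chi-\chi_k)(m^{k-1}-u^k).
\]
Fix $k$ with $2\cdot0.73^{k-1}<\eps$, and set $m=m^k$ and $\bar f=(1-\chi)(m^k-u^k)$. Then $\|Gm-\bar f\|\le\eps\sqrt N$ with probability tending to one. If $m_i>0$, then $u_i^k\ge\tau(4m_i-1)$. If $m_i<1$, then $u_i^k\le\tau(4m_i-1)$. This proves (ii).

Let $\Fc$ be generated by the products $Am^0,A^Tr^0,\dots,Am^k,A^Tr^k$. Put
\[
\Vc=\mathrm{span}(m^0,\dots,m^k),\qquad \Uc=\mathrm{span}(r^0,\dots,r^k),\qquad B=A-P_\Uc^\perp AP_\Vc^\perp .
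\]
These objects, as well as $m$, $\bar f$ and $Gm$, are $\Fc$-measurable. Also $\mathrm{rank}\,B\le2k+2$ and $\|B\|\le2\|A\|$. Each vector that multiplies $A$ or $A^T$ is a function of the earlier products. By successive Gaussian conditioning, the law of $P_\Uc^\perp AP_\Vc^\perp$ given $\Fc$ is that of $P_\Uc^\perp\At P_\Vc^\perp$ for an independent copy $\At$ of $A$. This proves (i) and (iii). \hfill$\square$

\subsection{Two inequalities}
Put $\Lambda=0.145$. For $a>0$ and $p,q\in(-1,1)$, define
\begin{gather*}
\psi(a)=\frac1{2\Phi(a)-1}-1,\qquad
\Psi(p,q)=\frac{tq(p-q)}{1-q^2}+\frac12\ln\frac{1-p^2}{1-q^2}+\Lambda p^2,\\
R(q)=\frac{1+q}2\ln(1+q)+\frac{1-q}2\ln(1-q)=\sum_{n\ge1}\frac{q^{2n}}{2n(2n-1)},
\end{gather*}
and let $R(\pm1)=\ln2$.

\begin{lemma}\label{lem:num}
The following inequalities hold:
\begin{enumerate}
\item[(a)] $\E\big[M\psi(a_1(M))+(1-M)\psi(a_0(M))\big]<\Lambda$;
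\item[(b)] $\Psi(p,q)\le0.6\,R(q)$ for all $p,q\in(-1,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\psi$ is convex, because $2\Phi-1$ is positive and concave on $(0,\infty)$. Split $[0,1]$ into the cell $\{0\}$ and the left-open intervals between consecutive nodes of the table below. Each column describes the cell that ends at its node. Conditional means are rounded to the digits shown, and the other computed entries are rounded up.
\[
\begin{array}{l|ccccccc}
\text{node }\mu&0&1/8&1/4&3/8&1/2&3/4&1\\\hline
\psi(a_1(\mu))&3.383&1.375&0.702&0.385&0.216&0.064&0.017\\
\psi(a_0(\mu))&0.003&0.007&0.015&0.030&0.059&0.197&0.639\\
\Prob(M\in\text{cell})&0.1587&0.1499&0.1915&0.1915&0.1499&0.1360&0.0228\\
\E[M\mid\text{cell}]&0&0.0664&0.1888&0.3112&0.4336&0.5958&0.8391\\
\text{cell bound}&0.003&0.159&0.204&0.186&0.158&0.140&0.097
\end{array}
\]
On each interval, $\psi(a_j(\mu))$ is at most the linear interpolant $\ell_j(\mu)$ of its tabulated values. The quadratic $\mu\ell_1(\mu)+(1-\mu)\ell_0(\mu)$ is concave, since $\ell_1$ decreases and $\ell_0$ increases. By Jensen's inequality, its conditional mean is at most its value at $\E[M\mid\text{cell}]$. The last row bounds this value. The sum of the cell bounds, weighted by the cell probabilities, is less than $0.144$.

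(b) Put $s=q^2$, $k=1-t-2\Lambda=0.41$, $\ell=1-(1-t)s$ and $D=\ell-2\Lambda(1-s)=t+k(1-s)$. Apply $\ln X\le\ell X-1-\ln\ell$ with $X=(1-p^2)/(1-s)$, and then maximize over $p$:
\[
2\Psi\le\frac{2tqp-Dp^2-ts}{1-s}-\ln\ell\le\frac{t^2s/D-ts}{1-s}-\ln\ell=-\frac{tks}{D}-\ln\ell .
\]
Expanding in powers of $s$ gives
\[
1.2\,R(q)-2\Psi(p,q)\ge\sum_{n\ge1}d_ns^n,\qquad d_n=\frac{0.6}{n(2n-1)}-\frac{0.7^n}{n}+0.3\Big(\frac{41}{71}\Big)^n .
\]
The coefficients $d_1,\dots,d_9$ are respectively greater than
\[
0.0732,\ -0.0450,\ -0.0166,\ -0.0053,\ -0.0011,\ 0.0005,\ 0.001,\ 0.001,\ 0.001 .
\]
For $n\ge10$ we have $(2n-1)0.7^n<0.6$, so $d_n>0$. The series is therefore at least $(0.0732-0.0680)s\ge0$.
\end{proof}

\subsection{Proving Lemma \ref{lem:round}}\label{app:round}
\emph{Candidates.} Divide the indices into blocks. Two blocks are $\{i:m_i=0\}$ and $\{i:m_i=1\}$. The other indices are grouped by which of $\lceil\sqrt N\rceil$ equal subintervals of $(0,1)$ contains $m_i$. On a block $j$ of size $n_j>0$, replace every $m_i$ by $\mu_j=\lfloor\sum_{i\in j}m_i\rfloor/n_j$. This moves $m$ by $O(\sqrt N)$ in $\ell_1$, hence by $o(\sqrt N)$ in $\ell_2$, and it keeps the entries equal to $0$ or $1$. The conclusion includes $\|\At\|\le3$, and $a_0,a_1$ are Lipschitz. So it suffices to prove the lemma for the new $m$, with $\eps/2$ in place of $\eps$.

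Let $S$ be the set of $z\in\{0,1\}^N$ with exactly $n_j\mu_j$ ones in block $j$, for every $j$. Every $z\in S$ satisfies (i). The following two quantities do not depend on $z\in S$, and the second is bounded by Lemma \ref{lem:num}(a):
\begin{equation}\label{eq:types}
\|v\|^2=\sum_jn_j\mu_j(1-\mu_j)=(V+o(1))N\ge0.15N,\qquad \sum_i\psi(a_{z_i}(m_i))\le\Lambda N .
\end{equation}

\emph{Overlaps.} Let $z,z'$ be independent and uniform in $S$, and let $q=\langle v,v'\rangle/\|v\|^2$. In a block with $0<\mu_j<1$, the pairs $(z_i,z_i')$ have an empirical law with Bernoulli$(\mu_j)$ marginals and some correlation $q_j$. Write $R_{\mu_j}(q_j)$ for its mutual information. There are $e^{o(N)}$ possible lists $(q_j)$. By Stirling's formula, each has probability at most $\exp(-\sum_jn_jR_{\mu_j}(q_j)+o(N))$.

We have $R_\mu(0)=R_\mu'(0)=0$. In the interior of the range of possible correlations,
\[
R_\mu''(q)=\frac{\mu(1-\mu)}{1-q}\Big(\frac1{\mu+q(1-\mu)}+\frac1{1-\mu+q\mu}\Big)\ge\frac{4\mu(1-\mu)}{1-q^2},
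\]
because the two denominators in the bracket are positive and sum to $1+q$. Thus $R_\mu\ge4\mu(1-\mu)R$. The overlap $q$ is the average of the $q_j$ with weights $n_j\mu_j(1-\mu_j)$. Convexity of $R$ and \eqref{eq:types} give $\sum_jn_jR_{\mu_j}(q_j)\ge0.6NR(q)$. Therefore
\begin{equation}\label{eq:overlap}
\frac1{|S|^2}\sum_{z,z'\in S}e^{0.6NR(q)}\le e^{o(N)}.
\end{equation}
Keeping only the terms $z=z'$ shows that $|S|\ge e^{0.6N\ln2-o(N)}$.

\emph{First moment.} Let $\tilde H=\sqrt N\At$, and let $\omega\sim\mathcal N(0,1)$ be independent of it. For $z\in S$ define
\[
\hat v=\frac v{\|v\|},\qquad h=\tilde H\hat v,\qquad u=\frac h{\|h\|},\qquad \xi=(I-\hat v\hat v^T)\tilde H^Tu+\omega\hat v .
\]
Then $h$ and $\xi$ are independent standard Gaussian vectors, and
\begin{equation}\label{eq:Gv}
\At v=\frac{\|v\|}{\sqrt N}\,h,\qquad \At^T\At v=\frac{\|h\|^2}N\,v+\frac{\|v\|\|h\|}N\,(\xi-\omega\hat v).
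\end{equation}
Let $K_z=\prod_i[-a_{z_i}(m_i),a_{z_i}(m_i)]$, and define the event
\[
\mathcal A_z=\{tN\le\|h\|^2\le tN+1\}\cap\{\xi\in K_z\}.
\]
Its probability is $\beta_1\beta_2$, where the two factors are the probabilities of the two conditions and do not depend on $z$. The chi-square density and \eqref{eq:types} give
\[
\beta_1=e^{-N(t-1-\ln t)/2+o(N)},\qquad \beta_2=\prod_i\big(1+\psi(a_{z_i}(m_i))\big)^{-1}\ge e^{-\Lambda N}.
\]
In particular, $\beta_1\beta_2\ge e^{-0.3971N}$.

Call $z$ \emph{good} if $\mathcal A_z$ holds and $|\omega|$, $\|P_\Wc h\|$, $\|P_\Wc\xi\|$ and $\|P_\Wc v\|$ are all at most $N^{1/4}$. By \eqref{eq:Gv}, a good $z$ satisfies (ii) and (iii) with errors $o(\sqrt N)$.

Given $\mathcal A_z$, the direction $u$ is uniform, and the entries of $\xi$ are independent and centered with variance at most $1$. So $\omega=\langle\xi,\hat v\rangle$, $P_\Wc h$ and $P_\Wc\xi$ have bounded conditional second moments. For uniform $z\in S$, the vector $v$ is centered with covariance at most $I$, so $P_\Wc v$ also has a bounded second moment. By Markov's inequality and $0.6\ln2>0.4158$, the number $X$ of good vectors satisfies
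\begin{equation}\label{eq:first}
\E X=(1-o(1))\,|S|\,\beta_1\beta_2\ge2e^{0.018N}.
\end{equation}

\emph{Second moment.} We claim that, uniformly over $z,z'\in S$,
\begin{equation}\label{eq:pair}
\Prob(\mathcal A_z\cap\mathcal A_{z'})\le N^{C}(\beta_1\beta_2)^2e^{0.6NR(q)}.
\end{equation}
If $1-q^2<1/N$, then $0.6R(q)>0.4$, and the trivial bound $\beta_1\beta_2$ suffices. Assume now that $1-q^2\ge1/N$.

Condition on $h,h',\omega$, and put $p=\langle u,u'\rangle$. Let $\Pi$ be the projection on the orthogonal complement of $\hat v$ and $\hat v'$. The vectors $(I-\Pi)\xi$ and $(I-\Pi)\xi'$ are now fixed. The pair $(\Pi\xi,\Pi\xi')$ has the law of $(\Pi Y,\Pi Y')$, where $Y,Y'$ are jointly Gaussian standard vectors with $\E YY'^T=pI$.

Anderson's inequality \cite{And} says that translating a symmetric convex set cannot increase its measure under a centered Gaussian law. The conditional probability that $\xi\in K_z$ and $\xi'\in K_{z'}$ is thus at most $\Prob(\Pi Y\in K_z,\ \Pi Y'\in K_{z'})$.

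We next remove $\Pi$. Independently of $(\Pi Y,\Pi Y')$, the two-dimensional components $(I-\Pi)Y$ and $(I-\Pi)Y'$ both have norm at most $0.29/N$ with probability at least $cN^{-4}$, uniformly in $p$. All half-widths of the boxes are at least $0.29$. So the two events together imply $(Y,Y')\in(1+1/N)(K_z\times K_{z'})$. This dilation multiplies a centered Gaussian measure by at most $(1+1/N)^{2N}\le e^2$. Hence
\[
\Prob(\Pi Y\in K_z,\ \Pi Y'\in K_{z'})\le CN^4\,\Prob(Y\in K_z,\ Y'\in K_{z'}).
\]
The function $1_{[-a,a]}/(2\Phi(a)-1)$ is even, with Gaussian mean $1$ and variance $\psi(a)$. Its Hermite expansion has no linear term. Mehler's formula and the Cauchy--Schwarz inequality therefore give
\[
\frac{\Prob(|Y_i|\le a,\ |Y_i'|\le a')}{(2\Phi(a)-1)(2\Phi(a')-1)}\le1+p^2\sqrt{\psi(a)\psi(a')}\le e^{p^2(\psi(a)+\psi(a'))/2}.
\]
Multiplying over $i$ and using \eqref{eq:types},
\begin{equation}\label{eq:box}
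\Prob(\xi\in K_z,\ \xi'\in K_{z'}\mid h,h')\le CN^4\beta_2^2\,e^{\Lambda Np^2}.
\end{equation}

It remains to integrate over $h,h'$, which have correlation $q$. Relative to two independent standard Gaussian vectors, their density is
\[
(1-q^2)^{-N/2}\exp\Big(\frac{2q\langle h,h'\rangle-q^2(\|h\|^2+\|h'\|^2)}{2(1-q^2)}\Big).
\]
We have $\|h\|^2+\|h'\|^2\ge2\|h\|\|h'\|$ and $q(p-q)/(1-q^2)\le1/2$. When both squared norms lie in $[tN,tN+1]$, the density is therefore at most
\[
e^{1/2}(1-q^2)^{-N/2}\exp\Big(\frac{tNq(p-q)}{1-q^2}\Big).
\]
For independent vectors, $p$ is independent of the norms and has density at most $\sqrt N(1-p^2)^{(N-3)/2}$. Combining this with \eqref{eq:box},
\[
\Prob(\mathcal A_z\cap\mathcal A_{z'})\le CN^{5}(\beta_1\beta_2)^2\int_{-1}^1(1-p^2)^{-3/2}e^{N\Psi(p,q)}\,dp .
\]
Since $1-q^2\ge1/N$, we have $(1-p^2)^{-3/2}e^{3\Psi}\le CN^{3/2}$. Lemma \ref{lem:num}(b) gives $e^{(N-3)\Psi}\le e^{0.6NR(q)}$. This proves \eqref{eq:pair}.

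By \eqref{eq:overlap}, \eqref{eq:first} and \eqref{eq:pair}, $\E X^2\le e^{o(N)}(\E X)^2$. The Paley--Zygmund inequality gives $\Prob(X\ge e^{0.018N})\ge e^{-o(N)}$. Removing the event $\|\At\|>3$, which has probability at most $e^{-N/2}$, completes the proof. \hfill$\square$

\subsection{Proving Lemma \ref{lem:typical}}\label{app:typical}
The bound $\Phi(-u)\le e^{-u^2/2}/u$ and a union bound show that, with probability tending to one,
\[
\max_i|g_i|\le\sqrt{2\ln N}-1/\sqrt{\ln N}.
\]
Chi-square concentration and \eqref{eq:w} then give, uniformly in $i$,
\[
\Delta_i=2-2g_i/\sqrt\rho+O(N^{-0.45}).
\]
Hence $\Delta_i\ge\sqrt2/\ln N-O(N^{-0.45})\ge1/\ln N$. Also, $\Delta_i\le1$ requires $g_i\ge(\frac12-o(1))\sqrt{2\ln N}$, which has probability $N^{-1/4+o(1)}$. Markov's inequality gives (i).

Let $X_i=\exp(-2b_+(1-g_i/\sqrt\rho))$. On the event above, $X_i\le1$ and $e^{-b_+\Delta_i}=(1+o(1))X_i$ uniformly in $i$. By the definition of $b_+$,
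\[
\E X_i=e^{-2b_+(1-b_+/\rho)}=e^{-L}=\frac{\zeta\ln N}N .
\]
The sum $\sum_i\min\{X_i,1\}$ has independent terms, and its mean and variance are at most $\zeta\ln N$. Chebyshev's inequality gives (ii).

The singular values of any fixed $k$ columns of $A$ lie within $(\sqrt k+s)/\sqrt N$ of $1$, except with probability $2e^{-s^2/2}$ \cite{DSz}. Take $s^2=4k\ln(eN/k)$ and sum over all sets of columns. Since $\|J_{QQ}\|\le2\|G_{QQ}-I\|$, this gives (iii).

Finally, $\Prob(\|Az\|^2\le|z|/20)\le(e/20)^{N/2}=o(2^{-N})$ for each $z\ne0$. By \eqref{eq:basic}, $|w^Tz|\le6N/\sqrt\rho=o(N)$. A union bound gives (iv). \hfill$\square$

\end{document}
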